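\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\numberwithin{equation}{section}

\begin{document}

\title[Kneser constants at gap edges]{Kneser Constants at the Gap Edges of Ergodic Dirac and Schr\"odinger Operators}
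\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical coupling constant for the accumulation of eigenvalues at a gap edge $E$ when a general ergodic one-dimensional Dirac or Schr\"odinger operator is perturbed by $-c/x^2$. If the Lyapunov exponent $\gamma$ vanishes at $E$, we show that this constant equals $\lim_{\eps\downarrow0}\eps/(4\gamma(E-\eps)^2)$. This extends Rofe-Beketov's theorem without any reducibility or Diophantine assumption. If $\gamma(E)>0$, the constant is zero or infinite, and it is zero for all $C^2$ one-frequency potentials. The proofs rest on a form of relative oscillation theory which reduces any gap edge of any background to a Sturm--Liouville equation. For the almost Mathieu operator we find that the constant is positive for couplings below $\E^{-2\beta(\alpha)}$ and zero above. In the localized regime, for frequencies of bounded type, a monotone perturbation $-v$ produces infinitely many eigenvalues exactly when $\sum\sqrt{v(n)}=\infty$.
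\end{abstract}

\maketitle

\section{Introduction}

We consider systems of the form
\be\label{sys}
Jf'+\phi(x)f=\lam R(x)f,\qquad J=\frac1\I\sigma_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\ee
where $\phi$ is real, symmetric and locally integrable, in the following three cases.
\begin{itemize}
\item Dirac operators. Here $R$ is the identity matrix.
\item Schr\"odinger operators $-y''+qy$. Here $f=(y,y')$, $\phi=\diag(q,-1)$, and $R=\diag(1,0)$.
\item Discrete Schr\"odinger operators $y(n+1)+y(n-1)+q(n)y(n)$. Here $R=\diag(2,0)$, $\phi=\diag(2q(n),0)$ on $[n,n+\frac12)$, and $R=0$, $\phi=\diag(\pi,\pi)$ on $[n+\frac12,n+1)$. Then $f(n)=(y(n),y(n-1))$.
\end{itemize}
In each case a nontrivial solution satisfies $\int_x^{x+2}\spr{f}{Rf}>0$ for all $x$. All solutions will be real, and $W(f,g)=f_1g_2-f_2g_1$ denotes the Wronskian.

Let $H_0$ be a self-adjoint realization on the right half-line, regular at $0$ and limit point at $\infty$. Let $H_1$ be the operator obtained by replacing $\phi$ with $\phi-V$, where $V$ is real symmetric and
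\be\label{pert}
-vR\le V\le vR
\ee
for some bounded function $v\ge0$ which tends to zero at $\infty$. A scalar perturbation $V=vR$, with $v$ real, bounded and tending to zero, is written as $H_1=H_0-v$. In the discrete case $v$ is constant on each $[n,n+1)$.

Fix $\lam_0<E$ such that the spectral projection of $H_0$ satisfies
\be\label{gap}
\dim\Ran P_{(\lam_0,E)}(H_0)<\infty,\qquad\text{and put}\quad t=E-\lam_0.
\ee
The basic question is whether the eigenvalues of $H_1$ accumulate at $E$ from below. Throughout, ``accumulate'' has this meaning. The other end of a gap is treated in the same way, with the signs reversed. By monotonicity (Lemma~\ref{lem:count}) there is a unique $\kappa\in[0,\infty]$ such that the eigenvalues of $H_0-v$
\[
\text{accumulate if }\ \liminf_{x\to\infty}x^2v(x)>\kappa,\qquad
\text{do not accumulate if }\ \limsup_{x\to\infty}x^2v(x)<\kappa.
\]
We call $\kappa$ the \emph{Kneser constant} of $H_0$ at $E$. For $-d^2/dx^2$ and $E=0$ it is $\frac14$ \cite{kn}. It is also known for periodic operators and for certain almost periodic ones whose solutions at $E$ behave as in the periodic case. Our aim is to find it for general ergodic backgrounds.

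The first step requires nothing of the background beyond \eqref{gap}. Let $u$ and $p$ be nontrivial solutions of \eqref{sys} for $\lam=E$ and $\lam=\lam_0$, respectively. Their Wronskian has no zeros on some half-line $[x_0,\infty)$ (see Section~\ref{sec:rot}), and there we set
\be\label{ab}
a=t\,\frac{\spr{p}{Rp}}{W(u,p)^2},\qquad b=\spr{u}{Ru}.
\ee
We call a pair of coefficients $(a,b)$ with $a\ge0$ \emph{oscillatory} if the Pr\"ufer angle of the system $y'=az$, $z'=-by$ is unbounded above. For $a>0$ this is the usual notion for the Sturm--Liouville equation $-(y'/a)'=by$.

\begin{theorem}\label{thm:red}
Assume \eqref{pert} and \eqref{gap}, and let
\be\label{abpm}
a_\pm=\Big(1\pm\frac{2\sqrt v}{t}\Big)a,\qquad b_\pm=\spr{u}{Vu}\pm v^{3/2}b.
\ee
The eigenvalues of $H_1$ accumulate at $E$ if $(a_-,b_-)$ is oscillatory, and they do not if $(a_+,b_+)$ is nonoscillatory.

In particular, let $H_1=H_0-v$ with $v\ge0$, and put
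\be\label{M}
M=\begin{cases}\displaystyle\limsup_{x\to\infty}\int_{x_0}^xa\int_x^\infty vb,&\int_{x_0}^\infty a=\infty,\\[3mm]
\displaystyle\limsup_{x\to\infty}\int_x^\infty a\int_{x_0}^x vb,&\int_{x_0}^\infty a<\infty.\end{cases}
\ee
Then the eigenvalues accumulate at $E$ if $M>1$, and they do not if $M<\frac14$.
\end{theorem}

Thus there is no accumulation for any of the operators $H_0-cv$, $c>0$, if and only if $M=0$. There is none for small $c$ if and only if $M<\infty$. Theorem~\ref{thm:red} is proved in Section~\ref{sec:rot}.

We now turn to ergodic operators, for which we refer to \cite{df}.

\begin{hypothesis}\label{hyp}
Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$. Let $\phi_\om(x)$, $x\in\R$, be jointly measurable and belong to one of the three classes above, with
\[
\phi_{T\om}(x)=\phi_\om(x+1),\qquad \sup_\om\int_0^1\|\phi_\om(x)\|\,dx<\infty.
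\]
Let $\Sigma$ be the almost sure spectrum of the whole-line operators $\hat H_\om$. Suppose that $E\in\Sigma$ and $[\lam_0,E)\cap\Sigma=\emptyset$.
\end{hypothesis}

After a change of scale this covers periodic, almost periodic and random potentials, and $E=\inf\Sigma$ is allowed. The half-line operators $H_\om$ satisfy \eqref{gap} almost surely. We write $\kappa(\om)$ for their Kneser constants and $\gamma(\lam)$ for the Lyapunov exponent. For $p=p_\om$ we take the Weyl solution at $+\infty$. If $h_\om(x+1)=h_{T\om}(x)$, we call $h$ \emph{stationary} and denote its mean by $\ol h=\EE\int_0^1h_\om(x)\,dx$. A solution is called stationary if this relation holds up to a sign. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. Then the limit
\be\label{mu}
\mu=\lim_{\eps\downarrow0}\frac{\gamma(E-\eps)^2}{\eps}\in(0,\infty]
\ee
exists, and the following holds.
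\begin{enumerate}
\item If $\gamma(E)=0$, then almost surely
\be\label{formula}
\kappa(\om)=\frac1{4\mu},
\ee
where $1/\infty=0$.
\item If $\gamma(E)>0$, then either $\kappa(\om)=0$ almost surely or $\kappa(\om)=\infty$ almost surely.
\item We have $\mu<\infty$ if and only if there is a stationary solution $u$ at $E$ for which $\ol a$ and $\ol b$ are finite. In this case $\mu=\ol a\,\ol b$. Moreover, almost surely, if $x^2v(x)\to c>\kappa$ and $\lam_1\in(\lam_0,E)$, then
\be\label{asym}
\dim\Ran P_{(\lam_1,E-\eps)}(H_\om-v)=\frac{1+o(1)}{2\pi}\sqrt{c\mu-\tfrac14}\;|\log\eps|,\qquad\eps\downarrow0.
\ee
\end{enumerate}
\end{theorem}

For a periodic operator, $\mu$ is twice the effective mass at $E$. In general, the Kneser constant is positive and finite precisely when $\mu<\infty$, and then it is determined by the Lyapunov exponent. The proof occupies Sections~\ref{sec:lyap} and~\ref{sec:roc}.

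The value $\kappa=\infty$ occurs, for instance, at the bottom of the spectrum of the Anderson model (cf.\ \cite{mv} and Lemma~\ref{lem:bc}). It does not occur for smooth one-frequency potentials.

\begin{theorem}\label{thm:qp}
Assume Hypothesis~\ref{hyp} with $\Omega=\R/\Z$ and $T\om=\om+\alpha$, where $\alpha$ is any irrational number. Suppose that $\om\mapsto\phi_\om$ is a $C^2$ map into $L^\infty(\R)$. Then \eqref{formula} holds for a.e.\ $\om$, whatever the value of $\gamma(E)$. In particular, $\kappa(\om)=0$ a.e.\ if $\gamma(E)>0$.
\end{theorem}

This applies to $q(n)=Q(\om+n\alpha)$ with $Q\in C^2(\R/\Z)$. It also applies to Dirac and Schr\"odinger operators with coefficients $Q(x,\om+\alpha x)$, where $Q\in C^2(\R^2/\Z^2)$.

Our last result concerns the almost Mathieu operator,
\[
q(n)=2g\cos2\pi(\om+n\alpha),\qquad g>0.
\]
Let $\beta=\limsup_j q_j^{-1}\log q_{j+1}$, where $q_j$ are the continued fraction denominators of $\alpha$. Recall that $\alpha$ is of bounded type if $q_{j+1}/q_j$ is bounded.

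\begin{theorem}\label{thm:amo}
Let $\alpha$ be irrational, and let $E$ be the upper edge of any gap of the almost Mathieu operator.
\begin{enumerate}
\item If $g<\E^{-2\beta}$, then $\mu<\infty$, and hence $0<\kappa(\om)<\infty$ for a.e.\ $\om$.
\item If $g>\E^{-2\beta}$ or $g=1$, then $\mu=\infty$ and $\kappa(\om)=0$ for a.e.\ $\om$.
\item Let $g>1$, let $\alpha$ be of bounded type, and let $v(n)$ be nonincreasing with limit zero. Then, for a.e.\ $\om$, the eigenvalues of $H_\om-v$ accumulate at $E$ if and only if
\[
\sum_n\sqrt{v(n)}=\infty.
\]
\end{enumerate}
\end{theorem}

For the golden mean, say, the borderline decay is therefore $\kappa/n^2$ when $g<1$. When $g>1$, even $c/(n\log n)^2$ produces infinitely many eigenvalues for every $c>0$. This is so although the couplings $g$ and $1/g$ have the same density of states up to scaling. Theorems~\ref{thm:qp} and~\ref{thm:amo} are proved in Section~\ref{sec:qp}. We make no claim about the critical value $c=\kappa$, or about $g=\E^{-2\beta}$ when $\beta>0$.

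Let us describe the earlier work. Rofe-Beketov found the Kneser constant for periodic and for certain almost periodic band potentials and related it to the effective mass, see \cite{rb}, \cite{rbk}. In the periodic case, logarithmic refinements at $c=\kappa$ were obtained by Schmidt \cite{kms}, \cite{kms2} and by Kr\"uger and Teschl \cite{kt3}. For Dirac operators the full scale of refinements is due to Stadler and Teschl \cite{st}, whose paper is our starting point. The general criterion of \cite{kt3} applies to ``admissible'' edges, which are defined by asymptotic conditions on two solutions at $E$. Kr\"uger \cite{kr} verified these conditions for analytic quasi-periodic potentials with Diophantine frequencies in Eliasson's perturbative regime. Formula \eqref{asym} goes back to Kirsch and Simon \cite{ks} in the free case, to \cite{kms} in the periodic case, and to \cite{kr} in Eliasson's regime. More recently, Damanik, Li, You, and Zhou \cite{dlyz} showed that in the almost reducible regime a perturbation with finite first moment leaves finitely many eigenvalues in each gap. All these results begin with detailed information on the solutions at the edge. We are not aware of previous results on Kneser constants for general ergodic operators, or for critical or supercritical quasi-periodic ones.

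The method is relative oscillation theory \cite{gst}, \cite{kt}, \cite{st}. The new point is the choice of the reference frame. In place of a second solution at $E$ we use the solution $p$ from inside the gap. This produces the \emph{nonnegative} coefficient $a$ and makes the cross terms negligible. A reduction to diagonal systems also appears, for a different problem, in \cite{rw}. The criterion \eqref{M} is of the type found by Hille \cite{hi} and by Kac and Krein \cite{kk}. Deducing the existence of stationary solutions from the behavior of $\gamma$ is in the spirit of Kotani theory \cite{ko}. Theorem~\ref{thm:amo} uses results of Jitomirskaya \cite{ji}, Liu \cite{liu1}, \cite{liu2}, and Avila and Jitomirskaya \cite{aj}, which are stated in Section~\ref{sec:qp}.

\section{Relative oscillation theory at a gap edge}\label{sec:rot}

We begin with some standard facts. Write $f=|f|e_\theta$, where $e_\theta=(\sin\theta,\cos\theta)$ and $\theta=\theta_f$ is continuous. If $Jf'=Sf$ and $Jg'=\tilde Sg$ with symmetric $S$, $\tilde S$, then
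\be\label{basic}
\theta_f'=\spr{e_{\theta_f}}{Se_{\theta_f}},\quad W(f,g)=|f||g|\sin(\theta_f-\theta_g),\quad W(f,g)'=\spr{f}{(S-\tilde S)g}.
\ee
If $S\ge\tilde S$, then each of the inequalities $\theta_f-\theta_g\ge k\pi$ and $\theta_f-\theta_g>k\pi$, $k\in\Z$, persists as $x$ increases. In particular, $\theta_f-\theta_g$ never decreases by more than $\pi$. We refer to this as \emph{comparison}. For $u$ and $p$ we have in addition
\be\label{strict}
(\theta_u-\theta_p)(x_1)\ge k\pi\quad\Longrightarrow\quad(\theta_u-\theta_p)(x)>k\pi\quad\text{for }x\ge x_1+2.
\ee
Indeed, equality at $x$ would force equality on $[x_1,x]$, and then $\spr{p}{Rp}=0$ a.e.\ on this interval.

Let $\theta(\lam,x)$ be the Pr\"ufer angle of the solution which satisfies the boundary condition of a half-line operator $H$, with $\theta(\lam,0)$ independent of $\lam$. Then
\be\label{osc}
\dim\Ran P_{(\lam_1,\lam_2)}(H)=\frac1\pi\limsup_{x\to\infty}\big(\theta(\lam_2,x)-\theta(\lam_1,x)\big)+O(1).
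\ee
The error is bounded by an absolute constant, and the two sides are infinite simultaneously. See \cite{we}, \cite{gst}, \cite{te}, and \cite[Thm.~2.1]{rs}. The last reference covers all three cases, because the fundamental matrix at $\lam=0$ transforms \eqref{sys} into a canonical system.

By \eqref{gap} and \eqref{osc}, the function $\theta_u-\theta_p$ is bounded on $[0,\infty)$. By \eqref{strict}, $W(u,p)$ therefore has no zeros near $\infty$, as claimed in the introduction.

\begin{lemma}\label{lem:count}
Let $\theta_1(\lam,x)$ be the above Pr\"ufer angle for $H_1$, and let $\lam_1\in(\lam_0,E)$. Then, uniformly for $\lam\in(\lam_1,E]$,
\be\label{count}
\dim\Ran P_{(\lam_1,\lam)}(H_1)=\frac1\pi\limsup_{x\to\infty}\big(\theta_1(\lam,x)-\theta_p(x)\big)+O(1).
\ee
The eigenvalues of $H_1$ accumulate at $E$ if and only if $\theta_1(E,\cdot)-\theta_p$ is unbounded above. This property is preserved if $V$ is replaced by a perturbation which is larger near $\infty$.
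\end{lemma}

\begin{proof}
For $\lam\in(\lam_0,E)$ and large $x$ we have $\lam_0R\le\lam R+V\le ER$. Hence $\theta_1(\lam,\cdot)-\theta_p$ is bounded by comparison. Using this for $\lam=\lam_1$ in \eqref{osc} gives \eqref{count}. It also shows that \eqref{count} is finite for $\lam<E$, and the remaining claims follow.
\end{proof}

On an interval where $W(u,p)\ne0$, put
\[
w=\frac{p}{W(u,p)},\qquad\text{so that}\qquad W(u,w)=1,\quad a=t\spr{w}{Rw}.
\]

\begin{lemma}\label{lem:frame}
Let $f=yu+zw$ be a nontrivial solution of $Jf'+(\phi-V)f=ERf$. Then
\be\label{yz}
y'=az+\spr{w}{Vf},\qquad z'=-\spr{u}{Vf}.
\ee
The Pr\"ufer angle $\vth$ of $(y,z)$ can be normalized so that $\lfloor\vth/\pi\rfloor=\lfloor(\theta_f-\theta_p)/\pi\rfloor$. Wherever \eqref{pert} holds with $v\le1$, it satisfies
\be\label{sandwich}
a_-\cos^2\vth+b_-\sin^2\vth\le\vth'\le a_+\cos^2\vth+b_+\sin^2\vth.
\ee
\end{lemma}

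\begin{proof}
We have $z=W(u,f)$ and $y=W(f,p)/W(u,p)$. By \eqref{basic}, $z'=-\spr{u}{Vf}$ and
\[
y'=\spr{f}{(tR+V)w}-ty\spr{u}{Rw}=az+\spr{f}{Vw}.
\]
The matrix with columns $u$, $w$ has determinant one and maps $e_0$ to a multiple of $p$. It induces an increasing map of angles which commutes with translation by $\pi$ and depends continuously on $x$. This gives the claim about integer parts. Finally, \eqref{yz} yields
\[
\vth'=a\cos^2\vth+\spr{u}{Vu}\sin^2\vth+2\spr{u}{Vw}\sin\vth\cos\vth+\spr{w}{Vw}\cos^2\vth.
\]
By \eqref{pert} we have $|\spr{w}{Vw}|\le va/t$ and $|\spr{u}{Vw}|\le v\sqrt{ab/t}$. Thus the mixed term is at most $v^{3/2}b\sin^2\vth+v^{1/2}(a/t)\cos^2\vth$ in absolute value, and \eqref{sandwich} follows.
\end{proof}

The next lemma is essentially contained in \cite{hi}, \cite{kk}. We include a proof because our coefficients may vanish on intervals. In this lemma only, $a\ge0$ and $b$ are arbitrary locally integrable real functions on $[x_0,\infty)$.

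\begin{lemma}\label{lem:hille}
Let $\vth'=a\cos^2\vth+b\sin^2\vth$, and put $A(x)=\int_{x_0}^xa$ and $B(x)=\int_x^\infty b$.
\begin{enumerate}
\item Suppose $b\ge0$, and define $M$ by \eqref{M} with $b$ in place of $vb$. Then $\vth$ is bounded if $M<\frac14$ and unbounded if $M>1$.
\item Suppose $A\to\infty$ and $AB\to k\in\R$. If $k<\frac14$, then $\vth$ is bounded above. If $k>\frac14$, then $\vth=(\sqrt{k-1/4}+o(1))\log A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $A\to\infty$. If $M<\frac14$, then $r=B+1/(4A)$ satisfies $r'+ar^2+b\le0$ for large $x$. Hence $\operatorname{arccot}r$ is a bounded supersolution, and $\vth$ is bounded. Conversely, if $\vth$ is bounded, it increases to a limit, and the cosine of this limit must vanish. So $r=\cot\vth$ is finite and nonnegative on some $[x_1,\infty)$. From $r'=-ar^2-b$ we get $B(x)\le r(x)\le(A(x)-A(x_1))^{-1}$, and thus $M\le1$.

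If both $a$ and $b$ are integrable, then $\vth$ is bounded and $M=0$. If only $a$ is integrable, we replace $\vth$ by $\vth+\frac\pi2$, which interchanges $a$ and $b$.

(ii) Let $y'=az$, $z'=-by$, and put $K=AB$. The Pr\"ufer angle $\chi$ of the vector $(A^{-1/2}y,A^{1/2}(z-By))$ differs from $\vth$ by a bounded amount. It satisfies
\[
\chi'=(\log A)'\big(\cos^2\chi+(2K-1)\sin\chi\cos\chi+K^2\sin^2\chi\big).
\]
The quadratic form on the right converges to a form with determinant $k-\frac14$. If $k<\frac14$, the limit form is negative at some angle. For large $x$, $\chi$ cannot cross this angle or its translates by $\pi\Z$ upwards. If $k>\frac14$, the limit form is positive definite, and the integral of its reciprocal over $[0,\pi]$ is $\pi/\sqrt{k-1/4}$. This gives the asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The first part follows from Lemmas~\ref{lem:count} and~\ref{lem:frame}. If $V=vR$, then $b_\pm=(1\pm\sqrt v)vb$. The number $M$ does not change when the coefficients are multiplied by factors tending to one. So the second part follows from Lemma~\ref{lem:hille}~(i).
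\end{proof}

\section{The Lyapunov exponent near a gap edge}\label{sec:lyap}

From now on we assume Hypothesis~\ref{hyp}. We often omit $\om$ and the words ``almost surely''. A measurable family of nontrivial solutions on $\R$ is called \emph{covariant} if
\[
u_\om(x+1)=\pm\rho(\om)u_{T\om}(x)\qquad\text{for some }\rho(\om)>0.
\]
Multiplying $u_\om$ by a positive measurable function of $\om$ preserves this property. With the normalization $|u_\om(0)|=1$, the function $\log\rho$ is bounded. By Oseledets' theorem, a covariant solution at $\lam$ has exponential growth rate $\gamma(\lam)$ or $-\gamma(\lam)$.

The Weyl solution $p$ is covariant, and covariant solutions also exist at $E$. Indeed, the Weyl $m$-function has finitely many poles in $(\lam_0,E)$ and is monotone between them. Hence the direction of the Weyl solution at $x=0$ converges as $\lam\uparrow E$, and covariance passes to the limit.

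For the rest of this section, $u$ is any covariant solution at $E$. Then
\be\label{nozero}
W(u,p)(x)\ne0\qquad\text{for all }x\in\R.
\ee
For if there were a zero in $[0,1]$ with positive probability, Poincar\'e recurrence would produce arbitrarily large zeros. So $a$ and $b$ are defined on $\R$. With $S_n=\sum_{j<n}\log\rho(T^j\om)$ they satisfy
\be\label{cov}
a_\om(x+n)=\E^{-2S_n}a_{T^n\om}(x),\qquad b_\om(x+n)=\E^{2S_n}b_{T^n\om}(x).
\ee

Put $\mu_0=\ol a\,\ol b\in(0,\infty]$ if $u$ can be normalized to be stationary, and $\mu_0=\infty$ otherwise. For an interval $I$ let
\[
D(I)=\int_Ia\int_Ib,\qquad D_N=D([0,N]).
\]
These quantities do not depend on the normalization, and $D_\om([n,n+N])=D_N(T^n\om)$. The next proof uses a variant of K.~Schmidt's criterion for coboundaries \cite{sch}.

\begin{lemma}\label{lem:D}
We have $D_N/N^2\to\mu_0$ in probability. If $\mu_0=\infty$, then $D([n,2n])/n^2\to\infty$ almost surely.
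\end{lemma}

\begin{proof}
If $u$ can be made stationary, the first claim is Birkhoff's theorem. Suppose that it cannot. Consider the unitary operator
\[
(UF)(\om,s)=F(T\om,s+\log\rho(\om))\qquad\text{on }L^2(\Omega\times\R).
\]
It has no nonzero invariant vector $F$. Otherwise the measure $|F(\om,s)|^2ds$ would have constant positive mass, and its smallest median $m(\om)$ would satisfy $m(T\om)=m(\om)+\log\rho(\om)$. Then $\E^{m(\om)}u_\om$ would be stationary.

Fix $L>0$, and let $F$ be the indicator function of $\Omega\times[0,2L]$. The mean ergodic theorem gives
\[
\frac1{N^2}\sum_{0\le i,j<N}\EE\big(2L-|S_i-S_j|\big)_+=\Big\|\frac1N\sum_{0\le i<N}U^iF\Big\|^2\to0.
\]
So the proportion of pairs with $|S_i-S_j|\le L$ tends to zero in probability.

Choose $\delta>0$ such that the set $G=\{\int_0^2a\ge\delta,\ \int_0^2b\ge\delta\}$ has probability greater than $\frac12$. With probability tending to one, at least $N/2$ of the points $T^i\om$, $0\le i<N$, lie in $G$. By symmetry in $i$ and $j$, there are then, again with probability tending to one, at least $N^2/10$ pairs with $T^i\om,T^j\om\in G$ and $S_j-S_i>L$. In this event \eqref{cov} yields
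\[
D_{N+1}\ge\frac14\sum_{0\le i,j<N}\int_i^{i+2}a\int_j^{j+2}b\ge\frac{\delta^2\E^{2L}}{40}N^2.
\]
Since $L$ is arbitrary, the first claim follows.

By the Cauchy--Schwarz inequality, $\sqrt{D(I)}$ is superadditive in $I$. Sorting the indices $j$ by their residues modulo $N$, we obtain
\[
\sqrt{D([n,2n])}\ge\frac1N\sum_{j=n}^{2n-N}\sqrt{D_N(T^j\om)}.
\]
Birkhoff's theorem, applied to truncations of $\sqrt{D_N}$, gives
\[
\liminf_{n\to\infty}\frac1n\sqrt{D([n,2n])}\ge\frac1N\EE\sqrt{D_N}.
\]
If $\mu_0=\infty$, the right-hand side tends to infinity with $N$.
\end{proof}

\begin{theorem}\label{thm:lyap}
For every covariant solution $u$ at $E$ we have
\[
\lim_{\eps\downarrow0}\frac{\gamma(E-\eps)^2}{\eps}=\mu_0.
\]
\end{theorem}

\begin{proof}
Let $\delta=\sqrt{\eps/t}\le\frac12$ and $\nu=\spr{u}{Rw}$, so that $\eps|\nu|\le\delta\sqrt{\eps ab}$. The equation at energy $E-\eps$ is \eqref{yz} with $V=-\eps R$, that is,
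\be\label{yzeps}
y'=-\eps\nu y+(1-\delta^2)az,\qquad z'=\eps by+\eps\nu z.
\ee
The off-diagonal coefficients are nonnegative and have positive integrals over every interval of length two. Hence the transfer matrices over such intervals have positive entries. For the solution with $(y,z)(-n)=(1,0)$, the quotient $z(x)/y(x)$ therefore increases with $n$ to a limit $\zeta(x)\in(0,\infty)$. This limit satisfies
\be\label{ric}
\zeta'=\eps b+2\eps\nu\zeta-(1-\delta^2)a\zeta^2,\qquad\zeta_\om(x+1)=\rho(\om)^2\zeta_{T\om}(x).
\ee
Let $(y,z)$ be a positive solution of \eqref{yzeps} with $z/y=\zeta$. Then $f=yu+zw$ is a covariant solution at $E-\eps$. The functions
\[
\frac{|f|^2}{yz}=\frac{|u+\zeta w|^2}{\zeta}\qquad\text{and}\qquad Z=(\log yz)'=(1-\delta^2)a\zeta+\frac{\eps b}{\zeta}\ge0
\]
are stationary. So $n^{-1}\log(yz)(n)$ tends to $\ol Z\ge0$, and it differs from $2n^{-1}\log|f(n)|$ by a term which tends to zero in probability. We conclude that
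\be\label{gammaZ}
2\gamma(E-\eps)=\ol Z.
\ee

\emph{Lower bound.} From \eqref{ric} we get
\[
|(\log\zeta)'|\le Z+\delta(a\zeta+\eps b/\zeta)\le2Z.
\]
Let $Z_N=\int_0^NZ$. Then $\max\zeta\le\E^{2Z_N}\min\zeta$ on $[0,N]$, and thus
\[
Z_N\ge(1-\delta^2)\min\zeta\int_0^Na+\frac{\eps}{\max\zeta}\int_0^Nb\ge2\E^{-Z_N}\sqrt{(1-\delta^2)\eps D_N}.
\]
Suppose that $\gamma(E-\eps)/\sqrt\eps\to K<\infty$ along a sequence $\eps\to0$. For fixed $N$ we then have $\EE Z_N=2N\gamma(E-\eps)\to0$. So $Z_N\to0$ almost surely along a subsequence, and Fatou's lemma gives
\[
\EE\sqrt{D_N}\le\liminf\frac{\EE Z_N}{2\sqrt\eps}=NK.
\]
By Lemma~\ref{lem:D} this implies $\mu_0\le K^2$.

\emph{Upper bound.} We may assume that $\mu_0<\infty$ and that $u$ is stationary. Then $a$, $b$, $\zeta$ are stationary. Since $2\eps|\nu|\zeta\le\delta(\eps b+a\zeta^2)$, equation \eqref{ric} gives
\[
\zeta'\le(1+\delta)\eps b-(1-\delta-\delta^2)a\zeta^2,\qquad
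\Big(\frac1\zeta\Big)'\le(1+\delta)a-(1-\delta)\frac{\eps b}{\zeta^2}.
\]
We integrate over $[0,n]$, use $\zeta(n)>0$, divide by $n$, and apply Birkhoff's theorem. The result is
\[
\ol{a\zeta^2}\le(1+O(\delta))\,\eps\ol b,\qquad\eps\,\ol{b\zeta^{-2}}\le(1+O(\delta))\,\ol a.
\]
By the Cauchy--Schwarz inequality, both $\ol{a\zeta}$ and $\eps\,\ol{b\zeta^{-1}}$ are at most $(1+O(\delta))\sqrt{\eps\mu_0}$. In view of \eqref{gammaZ}, the same bound holds for $\gamma(E-\eps)$.
\end{proof}

In particular, $\mu_0=\mu$ does not depend on the choice of $u$. This proves \eqref{mu} and the characterization of $\mu<\infty$ in Theorem~\ref{thm:main}~(iii). Note that $\mu<\infty$ implies $\gamma(E)=0$, because a stationary solution has growth rate zero.

\section{Relative oscillation criteria for ergodic operators}\label{sec:roc}

If $\gamma(E)>0$, we now choose for $u$ the Oseledets solution which decays at $+\infty$. If $\gamma(E)=0$, any covariant solution will do. In both cases $S_n/n\to-\gamma(E)$ when $|u_\om(0)|=1$.

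\begin{lemma}\label{lem:tails}
We have $\int_0^\infty a=\infty$. If $\gamma(E)=0$, then also $\int_0^\infty b=\infty$. If $\gamma(E)>0$, then
\be\label{tails}
\int_x^\infty b=\E^{-2\gamma(E)x+o(x)},\qquad\int_{-\infty}^xa=\E^{2\gamma(E)x+o(x)},\qquad x\to\infty.
\ee
\end{lemma}

\begin{proof}
The event that $h(\om)=\int_0^\infty b$ is finite is invariant. Suppose that it has probability one. The function $\psi=\log(\int_0^\infty b/\int_1^\infty b)$ is nonnegative and not almost surely zero. By \eqref{cov},
\[
\log\int_n^\infty b=\log h(\om)-\sum_{j<n}\psi(T^j\om)=2S_n+\log h(T^n\om).
\]
Since $n^{-1}\log h(T^n\om)\to0$ in probability, Birkhoff's theorem gives $0<\EE\psi=2\gamma(E)$. It also gives the first formula in \eqref{tails}. Conversely, if $\gamma(E)>0$, then $h<\infty$ because $u$ decays exponentially. The same argument shows that $\int_0^\infty a<\infty$ would imply $0<-2\gamma(E)$, which is impossible.

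Now let $\gamma(E)>0$, and let $\tilde u$ be the other Oseledets solution, normalized by $W(u,\tilde u)=1$. By \eqref{yz} with $V=0$ we have $\tilde u=yu+w$ and $y'=a$. The function $y=W(\tilde u,w)$ has no zeros, by \eqref{nozero} for $\tilde u$, and it tends to $+\infty$. Hence $y>0$ on $\R$, and $\int_{-\infty}^0a\le y(0)<\infty$. The second formula in \eqref{tails} now follows like the first, with $\psi=\log(\int_{-\infty}^1a/\int_{-\infty}^0a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three cases. We always work on $[1,\infty)$.

\emph{The case $\mu<\infty$.} Let $u$ be stationary. Birkhoff's theorem and an integration by parts give
\[
\int_1^xa\sim\ol a\,x,\qquad\int_x^\infty\frac{b(s)}{s^2}\,ds\sim\frac{\ol b}{x}.
\]
So for $v\sim c/x^2$, $c>0$, both pairs $(a_\pm,b_\pm)$ satisfy the assumption of Lemma~\ref{lem:hille}~(ii) with $k=c\mu$. Hence $\kappa=1/(4\mu)$. For $c>\kappa$, Lemma~\ref{lem:frame} gives moreover
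\be\label{rot}
\theta_1(E,x)-\theta_p(x)=\big(\sqrt{c\mu-1/4}+o(1)\big)\log x.
\ee
To prove \eqref{asym}, fix $\eta>0$ with $c-2\eta>\kappa$. The equation at $E-\eps$ is the equation at $E$ with $v$ replaced by $v-\eps$. For $x$ beyond a point independent of $\eps$, and for small $\eps$, we have $-t\le v-\eps\le(c+\eta)/x^2$ and
\[
v-\eps\ge\frac{c-2\eta}{x^2}\quad\text{if }x^2\le\frac\eta\eps,\qquad v-\eps\le0\quad\text{if }x^2\ge\frac{c+\eta}{\eps}.
\]
By comparison, $\limsup_x(\theta_1(E-\eps,x)-\theta_p(x))$ lies, up to a bounded error, between two values of \eqref{rot}. The lower one has coupling $c-2\eta$ and $x^2=\eta/\eps$. The upper one has coupling $c+\eta$ and $x^2=(c+\eta)/\eps$. We apply \eqref{count} and let first $\eps\to0$ and then $\eta\to0$.

\emph{The case $\gamma(E)=0$, $\mu=\infty$.} By Theorem~\ref{thm:red} it suffices to show that $M=\infty$ for $v=x^{-2}$. Let $A(x)=\int_1^xa$, which is unbounded. If $M<\infty$, then
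\be\label{hillebound}
A(n)\int_n^{2n}b\le Cn^2\qquad\text{for large }n.
\ee
Together with Lemma~\ref{lem:D} this gives
\[
\frac{A(2n)}{A(n)}\ge\frac{D([n,2n])}{Cn^2}\to\infty.
\]
Thus $A(2^j)\ge8^j$ for large $j$. Inserting this into \eqref{hillebound} with $n=2^j$ shows that $\int_0^\infty b<\infty$, contrary to Lemma~\ref{lem:tails}. So $\kappa=0$, and (i) is proved.

\emph{The case $\gamma(E)>0$.} Define the finite random variable
\[
h(\om)=\sup_{0\le x\le1}\Big(\int_{-\infty}^xa\int_x^\infty b\Big)^{1/2}.
\]
By \eqref{tails} we have $\int_x^\infty b(s)s^{-2}ds\sim x^{-2}\int_x^\infty b$ and $\int_1^xa\sim\int_{-\infty}^xa$. So for $v=x^{-2}$,
\[
\sqrt M=\limsup_{n\to\infty}\frac{h(T^n\om)}{n}.
\]
This is almost surely a constant, and by Tanny's zero-one law \cite{ta} the constant is $0$ or $\infty$. We recall the argument. If it is less than $C<\infty$, then $G(\om)=\sup_{n\ge0}(h(T^n\om)-Cn)$ is finite, $h\le G$, and $C+G-G\circ T\ge0$. Birkhoff's theorem for the last function shows that $G(T^n\om)/n$ converges almost surely. The limit is zero, since it is zero in probability. Now (ii) follows from Theorem~\ref{thm:red}.
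\end{proof}

\begin{remark}
In the Dirac case the first part of the proof also covers indefinite matrix perturbations. Let $\mu<\infty$, let $u$ be stationary, and suppose that $x^2V(x)$ converges to a symmetric matrix $\Phi$. Then Lemma~\ref{lem:hille}~(ii) applies with $k=\ol a\;\ol{\spr{u}{\Phi u}}$. The eigenvalues accumulate if $k>\frac14$, and they do not if $k<\frac14$. This is the ergodic version of the case $n=0$ of the periodic criterion in \cite{kms2}, \cite{st}.
\end{remark}

For positive exponents we will also need a sufficient condition in terms of the rotation number $k(\lam)=\lim_{x\to\infty}\theta(\lam,x)/(\pi x)$. This limit exists almost surely and equals the integrated density of states up to an additive constant \cite{jm}, \cite{df}. Note that $k(\lam_0)=k(E)$.

\begin{lemma}\label{lem:bc}
Let $\gamma(E)>0$, and let $v$ be nonincreasing with limit zero. If
\[
\sum_n\big(k(E+40v(n))-k(E)\big)<\infty,
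\]
then almost surely the eigenvalues of $H_\om-v$ do not accumulate at $E$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $\theta$ be the Pr\"ufer angle at energy $E+\eps$ with $\theta(0)=\theta_p(0)$. For $L\in\N$ let $B(L,\eps)$ be the event that $\theta(L)\ge\theta_p(L)+\pi$. By comparison, $(\theta-\theta_p)(nL)/\pi$ is at least the number of $j\in\{0,\dots,n-1\}$ with $T^{jL}\om\in B(L,\eps)$. Taking expectations and letting $n\to\infty$, we find
\[
\PP(B(L,\eps))\le L\big(k(E+\eps)-k(E)\big).
\]
Now let $L=2^j$ and $\eps=40v(L)$, which we may assume to be positive. By Cauchy condensation and the Borel--Cantelli lemma, $T^L\om\notin B(6L,\eps)$ for all large $j$. Lemma~\ref{lem:frame} with $V=\eps R$ then shows, for large $j$, that the solution of
\[
\chi'=\tfrac12a\cos^2\chi+\tfrac12\eps b\sin^2\chi,\qquad\chi(L)=0,
\]
stays below $\pi$ on $[L,7L]$.

Let $x\in[2L,4L]$ and $A=\frac12\int_L^xa$. The function $r=\cot\chi$ satisfies $r'=-\frac12ar^2-\frac12\eps b$, so $r(x)\le1/A$. By \eqref{tails} we have $\frac12\int_{5L}^{7L}a\ge A$ for large $j$. Hence $r(5L)>-1/A$, since otherwise $r$ would reach $-\infty$ by $7L$. It follows that $\frac12\eps\int_x^{5L}b<2/A$, that is,
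\[
v(L)\int_L^xa\int_x^{5L}b<\frac15.
\]
By \eqref{tails} these two integrals are asymptotic to $\int_1^xa$ and $\int_x^\infty b$. Since $v$ is nonincreasing, we obtain $M\le\frac15$, and Theorem~\ref{thm:red} applies.
\end{proof}

\section{One-frequency operators}\label{sec:qp}

In this section the assumptions of Theorem~\ref{thm:qp} are in force. In particular, $\hat H_\om$ has spectrum $\Sigma$ for every $\om$. Choose $d>0$ with $[E-3d,E)\cap\Sigma=\emptyset$, and put $K_\om=\hat H_\om-E+d$. For unit vectors $\psi$ in the common domain of these operators, let
\[
e(\om,\psi)=\|K_\om\psi\|^2-d^2.
\]
The spectrum of $K_\om$ lies in $(-\infty,-2d]\cup[d,\infty)$, where $(s-d)^2\le3(s^2-d^2)$. Hence
\be\label{e1}
\|(K_\om-d)\psi\|^2\le3e(\om,\psi).
\ee
If $e(\om_0,\psi)\le1$, then $e(\cdot,\psi)$ is a nonnegative $C^2$ function whose second derivative is bounded independently of $\psi$. Therefore $e(\om_0+h,\psi)+e(\om_0-h,\psi)\le2e(\om_0,\psi)+Ch^2$. Combining this with covariance, we get for $n\in\Z$
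\be\label{e2}
e(\om,\psi(\cdot-n))=e(\om+n\alpha,\psi)\le2e(\om_0,\psi)+C\|\om+n\alpha-\om_0\|_{\R/\Z}^2.
\ee

\begin{lemma}\label{lem:trial}
Let $v\ge0$ be bounded and tend to zero. Suppose that there are unit vectors $\psi_j$, supported in compact intervals $I_j$ with $\min I_j\to\infty$, and numbers $0<v_j\le\inf_{I_j}v$ such that $e(\om,\psi_j)\le dv_j$. Then the eigenvalues of $H_\om-v$ accumulate at $E$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the $I_j$ have mutual distances at least three. By Lemma~\ref{lem:count} we may assume that $v=v_j$ on $I_j$ and $v=0$ elsewhere. By \eqref{e1} we have $\spr{\psi_j}{K_\om\psi_j}\to d$. So for large $j$,
\[
\|(K_\om-v)\psi_j\|^2\le d^2+dv_j-2v_j(d+o(1))+v_j^2<d^2.
\]
The $\psi_j$ have disjoint supports, and so do the $(K_\om-v)\psi_j$. Hence the spectral subspace of $H_\om-v$ for $(E-2d,E)$ is infinite dimensional.
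\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
If $\gamma(E)>0$, then $\mu=\infty$. By Theorem~\ref{thm:main} it is therefore enough to show that $\kappa(\om)<\infty$.

Let $L$ be a large continued fraction denominator of $\alpha$. Choose smooth functions $\chi_i$ with $\sum_i\chi_i^2=1$, supported in intervals of length $L$ of which at most two overlap at any point. We require $\chi_i'=O(L^{-1})$ and $\chi_i''=O(L^{-2})$. Write $K=K_0$, and let $f$ be a unit vector in the spectral subspace of $\hat H_0$ for $[E,E+L^{-2}]$. In each of our three cases, $\sum_i\|[K,\chi_i]f\|^2=O(L^{-2})$. Moreover, the operator $\sum_i\chi_i[K,\chi_i]=\frac12\sum_i[\chi_i,[K,\chi_i]]$ has norm $O(L^{-2})$. Consequently,
\[
\sum_i\|K\chi_if\|^2=\|Kf\|^2+O(L^{-2})\le(d^2+CL^{-2})\sum_i\|\chi_if\|^2.
\]
After normalizing a suitable $\chi_if$ and translating it by an integer, we obtain a phase $\om_0$ and a unit vector $\psi$ supported in $[0,2L]$ with $e(\om_0,\psi)\le CL^{-2}$.

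For any $\om$, the points $\om+n\alpha$, $L\le n<2L$, are $2/L$-dense in $\R/\Z$. By \eqref{e2}, one of the translates $\psi(\cdot-n)$ is supported in $[L,4L]$ and satisfies $e(\om,\psi(\cdot-n))\le C'L^{-2}$. Here $C'$ does not depend on $L$. So Lemma~\ref{lem:trial} applies to $v=c/(1+x^2)$ with $c=17C'/d$.
\end{proof}

For the almost Mathieu operator we will use the following known results.
\begin{itemize}
\item[(A)] The spectrum for coupling $g$ is $g$ times the spectrum for coupling $1/g$ (Aubry duality, see \cite{df}). On the spectrum, $\gamma=\max(\log g,0)$ \cite{bj}.
\item[(B)] Let $2\om\in\alpha\Z+\Z$ and $g>\E^{2\beta}$. Then every polynomially bounded solution of the eigenvalue equation on $\Z$ decays exponentially. This is what is shown in \cite{liu1} in order to obtain localization from Shnol's theorem.
\item[(C)] The operator $\hat H_\om$ has no eigenvalues if $g=1$ \cite{ji}. It also has none if $2\om\in\alpha\Z+\Z$ and $1<g<\E^{2\beta}$ \cite[Cor.~1.2]{liu2}. For $\beta=\infty$ this is Gordon's lemma.
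\item[(D)] For Diophantine $\alpha$ and $g\ne1$, the integrated density of states is $\frac12$-H\"older continuous \cite{aj}.
\end{itemize}

At $\lam_0\notin\Sigma$ the cocycle is uniformly hyperbolic, so the direction of $p_\om(0)$ is continuous in $\om$. Lift it to a continuous unit vector $\hat p(\om)$, $\om\in\R$, so that $\hat p(\om+1)=\pm\hat p(\om)$. Normalize $p_\om(0)=\hat p(\om)$. By continuity there is a fixed sign $\sigma=\pm1$ such that
\be\label{sign}
p_\om(n)\ \text{ is a positive multiple of }\ \sigma^n\hat p(\om+n\alpha).
\ee

\begin{lemma}\label{lem:trans}
There is $c_0>0$ with the following property. For every $\om$ and every solution $u$ at $E$ such that $W(u,p_\om)$ has no zeros on $\R$, we have $|W(u,p_\om)|\ge c_0|u||p_\om|$ on $\R$.
\end{lemma}

\begin{proof}
For such solutions we may take $\theta_u-\theta_p\in(0,\pi)$ on $\R$. Suppose the claim is false. Integer translations and compactness then give a phase and a solution for which $\theta_u-\theta_p\in[0,\pi]$ on $\R$, with the value $0$ or $\pi$ at some $x_1\in[0,1]$. The value $\pi$ contradicts \eqref{strict} on $[x_1,x_1+2]$, and the value $0$ contradicts it on $[x_1-2,x_1]$.
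\end{proof}

The link between gap edges and the dual operator at resonant phases was used by Puig \cite{pu}. In our setting it takes the following form. Consider the equation
\be\label{twist}
\sigma\big(\psi(\om+\alpha)+\psi(\om-\alpha)\big)+2g\cos(2\pi\om)\psi(\om)=E\psi(\om),\qquad\om\in\R/2\Z.
\ee
In terms of the Fourier coefficients $\hat\psi(j)=\int\E^{-\I\pi j\om}\psi(\om)\,d\om$ it reads
\be\label{dual}
g\big(\hat\psi(j+2)+\hat\psi(j-2)\big)+2\sigma\cos(\pi j\alpha)\hat\psi(j)=E\hat\psi(j).
\ee
Restricted to even or to odd $j$, this is the almost Mathieu equation with coupling $1/g$, energy $E/g$, and a phase $\om_0\in\{0,\frac12,\frac\alpha2,\frac{\alpha+1}2\}$. In particular, $2\om_0\in\alpha\Z+\Z$.

\begin{lemma}\label{lem:dual}
If $\gamma(E)=0$, then \eqref{dual} has a nonzero bounded solution. If $\mu<\infty$, it has a nonzero square summable solution.
\end{lemma}

\begin{proof}
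Let $\gamma(E)=0$. The following averaging is modeled on Patterson's construction of conformal measures \cite{pa}. Let $u$ be a covariant solution at a typical phase $\om$. Then $u(n)$ is subexponential in both directions, and by \eqref{nozero} we may assume $W(u,p_\om)>0$. For $s>0$ define $\R^2$-valued measures on $\R/2\Z$ by
\[
\Psi_s=\frac1{Z_s}\sum_{n\in\Z}\E^{-s|n|}\sigma^nu(n)\,\delta_{\om+n\alpha},\qquad Z_s=\sum_{n\in\Z}\E^{-s|n|}|u(n)|.
\]
They have total variation one. By \eqref{sign} and Lemma~\ref{lem:trans}, $\int W(d\Psi_s,\hat p)\ge c_0$. So any weak limit point $\Psi$ as $s\downarrow0$ is nonzero.

Recall that $u(n)=(y(n),y(n-1))$, where $y$ solves the almost Mathieu equation. Shifting $n$ by one changes the weights $\E^{-s|n|}$ by a factor $1+O(s)$. It follows that the first component $\psi$ of $\Psi$ solves \eqref{twist} in the sense of measures, and that the second component is $\sigma$ times a translate of $\psi$. Thus $\psi\ne0$, and its Fourier coefficients are a bounded solution of \eqref{dual}.

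Now let $\mu<\infty$, and let $u$ be stationary with $\ol b<\infty$. For a.e.\ $\om\in\R$ put $U(\om)=\pm u_\om(0)$, with the sign chosen so that $W(U(\om),\hat p(\om))>0$. Then $U$ is $2$-periodic. By \eqref{nozero} and \eqref{sign}, the solution with initial value $U(\om)$ takes the value $\sigma^nU(\om+n\alpha)$ at $n$. So the first component $\psi$ of $U$ solves \eqref{twist}, and $\int_0^1\psi^2=\ol b\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amo}]
(i) By (A) we have $\gamma(E)=0$. Take a bounded solution of \eqref{dual} from Lemma~\ref{lem:dual}, and keep only one parity class on which it is nonzero. By (B), applied with coupling $1/g$, it decays exponentially. Hence \eqref{twist} has a nonzero continuous solution with $\psi(\om+1)=\pm\psi(\om)$. Passing to its real or imaginary part, we may assume that $\psi$ is real.

Then $y(n)=\sigma^n\psi(\om+n\alpha)$ defines a stationary solution $u$. The continuous vector $u_\om(0)$ never vanishes, since otherwise it would vanish on a dense orbit. So $|u|$ is bounded above and below. By \eqref{nozero} and Lemma~\ref{lem:trans}, $a$ and $b$ are bounded. Thus $\mu<\infty$ by Theorem~\ref{thm:main}~(iii).

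(ii) If $g>1$, then $\gamma(E)>0$, and the claim follows from Theorem~\ref{thm:qp}. Otherwise $\gamma(E)=0$, and either $1/g=1$ or $1<1/g<\E^{2\beta}$. By (C), equation \eqref{dual} has no nonzero square summable solution. So $\mu=\infty$ by Lemma~\ref{lem:dual}, and $\kappa=0$ by Theorem~\ref{thm:main}~(i).

(iii) If $\sum\sqrt{v(n)}<\infty$, there is no accumulation, by (D) and Lemma~\ref{lem:bc}.

Suppose that the series diverges. By (A), $E/g$ is the upper edge of a gap for the coupling $1/g<1$, and $\beta=0$. The proof of (i) therefore provides a phase $\om_0$ and an exponentially decaying eigenvector of $\hat H_{\om_0}$, at coupling $g$, with eigenvalue $E$. Cut it off outside $[-n/2,n/2]$, normalize it, and translate it by $n$. By \eqref{e2} we obtain unit vectors $\psi_n$ supported in $[n/2,3n/2]$ such that, for large $n$,
\[
e(\om,\psi_n)\le C_1\big(\E^{-c_1n}+\|\om+n\alpha-\om_0\|_{\R/\Z}^2\big)
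\]
with constants $c_1,C_1>0$.

The sequence $r_n=\sqrt{dv(2n)/(2C_1)}$ is nonincreasing and not summable. Since $\alpha$ is of bounded type, Kurzweil's theorem \cite{ku} states that for a.e.\ $\om$ the inequality $\|\om+n\alpha-\om_0\|_{\R/\Z}<r_n$ has infinitely many solutions $n$. By the Borel--Cantelli lemma, for a.e.\ $\om$ only finitely many of them have $r_n<n^{-2}$. For the remaining large solutions we have $\E^{-c_1n}\le r_n^2$, and hence $e(\om,\psi_n)\le dv(2n)$. Lemma~\ref{lem:trial} completes the proof.
\end{proof}

\end{document}
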